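\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\Upsilon}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\C}{\mathcal C}

\parskip=\smallskipamount

\title[A Short Proof of the Geometric Zero-One Law]
{A Short Proof of the Geometric Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be an infinite connected relational structure of bounded degree in
which each finite substructure has a disjoint copy. Gilman, Gurevich and
Miasnikov proved that the probability that a random substructure of a ball
in $X$ satisfies a given first-order sentence tends to $0$ or $1$ as the
radius grows. We give a short self-contained proof which needs no locality
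argument, no axiomatization and no compactness. For each sentence there is
one finite structure which splits off from almost every substructure of a
large ball, and which decides the sentence whatever the remaining part may
be. The same method extends the law to monadic second-order sentences.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\U$ is a finite vocabulary of relation symbols. Structures are
$\U$ structures, substructures are induced, and sentences are first-order
until Section~\ref{se:monadic}.

The classical zero-one law~\cite{F}, \cite{GKLT} concerns a structure drawn
at random from all those on an $n$-element set. In the geometric zero-one
law of Gilman, Gurevich and Miasnikov~\cite{GGM} the relations are given in
advance by an infinite structure $X$, and it is the set of elements which is
random. The purpose of this note is to simplify the proof of that law. We
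begin with the terminology of~\cite{GGM}.

Two distinct elements of $X$ are adjacent in the Gaifman graph $[X]$ when
they occur together in a tuple belonging to one of the relations of $X$.
Distance, degree, connectedness and components all refer to this graph. The
elements within distance $n$ of a subset $Y$ form the substructure $B_n(Y)$,
and $B_n(x)$ means $B_n(\{x\})$. Substructures of $X$ are \emph{disjoint}
if they neither share an element nor are joined by an edge of $[X]$. A union
of components of a structure is a \emph{closed} substructure of it. We write
$A\sqcup A'$ for the disjoint union of two structures; none of its relations
contains a tuple meeting both summands.\footnote{We take arities to be
positive, since a nullary symbol can be replaced by its truth value in $X$.
We also take structures to be nonempty. Whether the empty subset of a ball
is counted has no effect on the limits below.}

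\begin{definition}
Let $X$ be infinite, connected and of bounded degree. A sentence is
\emph{almost surely true} for finite substructures of $X$ if, whatever the
center $x\in X$, the proportion of its models among the substructures of
$B_n(x)$ tends to $1$ as $n\to\infty$. It is \emph{almost surely false} if
its negation is almost surely true.
\end{definition}

\begin{definition}
We say that $X$ has the \emph{duplicate substructure property} if each
finite substructure of $X$ is disjoint from some isomorphic copy of itself
in $X$.
\end{definition}

\begin{theorem}[\cite{GGM}]\label{th:main}
If $X$ is infinite, connected and of bounded degree, and has the duplicate
substructure property, then every sentence is almost surely true or almost
surely false for finite substructures of $X$.
\end{theorem}

Examples include the Cayley diagrams of infinite finitely generated groups
and the full $k$-ary trees~\cite{GGM}.

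The original proof writes down almost surely true axioms and shows that they
are complete. Most of the effort goes into completeness, which is obtained
from two lemmas on isomorphisms of balls and an Ehrenfeucht game played with
neighborhoods of exponentially shrinking radii. One may quote the locality
theorem of Hanf~\cite{H} or of Gaifman~\cite{Ga} at that point, but the
analysis of neighborhoods then reappears in the proof of the quoted theorem.

We avoid that analysis altogether. Up to equivalence in the $k$-round game,
$X$ has only finitely many finite substructures. Let $Z$ consist of $k$
copies of each. A random substructure of a large ball almost surely has the
form $Z\sqcup A$. The remainder $A$ may be large and complicated, but it is
itself a finite substructure of $X$. So $Z$ already contains $k$ summands
equivalent to $A$, and one more goes unnoticed in $k$ rounds. This logical
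step makes no use of distances or of the degree bound.

The ingredients are not new. The behavior of games under disjoint unions is
classical, and was applied to zero-one laws by Compton~\cite{C}; for a
recent use of the strategy of matching components see
\cite[Section~2]{HMS}. The idea of a single structure whose presence decides
all sentences of a given depth was used by McColm~\cite{M} for random trees,
and by Heinig, M\"uller, Noy and Taraz~\cite{HMNT} and Dawar and
Kopczy\'nski~\cite{DK} for addable classes of graphs. Closest to our
Lemma~\ref{le:absorb} is the universal structure of \cite[Section~4.1]{DK},
whose pieces are attached to a root where ours are left disjoint.
Lemma~\ref{le:closed} is the independence argument of
\cite[Section~3]{GGM}, without the choice of a copy having a largest
neighborhood. Our contribution is the observation that these two lemmas
suffice for Theorem~\ref{th:main}.

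Sections~\ref{se:absorb} and~\ref{se:value} contain the whole proof and
depend on no cited result. They also identify the almost sure theory. We do
not reprove the other results of~\cite{GGM}, such as the completeness of the
axioms given there. Section~\ref{se:monadic} extends Theorem~\ref{th:main}
to monadic second-order logic.

\section{An Absorbing Structure}\label{se:absorb}

Fix $k\ge1$. In each of the $k$ rounds of the Ehrenfeucht game on $A$ and
$A'$, the spoiler picks an element of either structure and the duplicator
picks an element of the other. The duplicator wins if the two resulting
$k$-tuples satisfy the same atomic formulas, equalities included. When she
has a winning strategy we call $A$ and $A'$ \emph{$k$-equivalent} and write
$A\equiv_k A'$. The next lemma is textbook material \cite[Chapter~2]{EF},
and we recall the reason for it.

\begin{lemma}\label{le:game}
The relation $\equiv_k$ is an equivalence relation with finitely many
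classes, and $k$-equivalent structures satisfy the same sentences of
quantifier depth at most $k$.
\end{lemma}

\begin{proof}
For an $m$-tuple $\bar a$ in $A$, let $t_0(A,\bar a)$ be the set of atomic
formulas in $v_1,\ldots,v_m$ true of $\bar a$, and let
$t_{j+1}(A,\bar a)=\{t_j(A,\bar ab)\mid b\in A\}$. By induction on $j$, the
function $t_j$ takes finitely many values for each $m$; it determines which
formulas of depth at most $j$ hold of $\bar a$; and the duplicator can win
from the position $\bar a,\bar a'$ with $j$ rounds left exactly when
$t_j(A,\bar a)=t_j(A',\bar a')$. Now take $j=k$ and $m=0$.
\end{proof}

Let $\C$ be any nonempty class of structures. By Lemma~\ref{le:game} there
are $F_1,\ldots,F_r\in\C$ such that every member of $\C$ is $k$-equivalent
to one of them. Let $Z$ be the disjoint union of $k$ copies of each $F_i$.

\begin{lemma}\label{le:absorb}
If $A$ is a member of $\C$, or a disjoint union of members of $\C$, then
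$Z\sqcup A\equiv_k Z$.
\end{lemma}

\begin{proof}
Both sides are given as disjoint unions of members of $\C$, which we call
blocks. Each block is $k$-equivalent to some $F_i$, and hence to at least
$k$ blocks on the other side.

The duplicator pairs off blocks as the game proceeds. When the spoiler plays
in an unpaired block, she pairs it with an unpaired $k$-equivalent block on
the other side. There is one, because fewer than $k$ pairs were formed in
earlier rounds. Within each pair she answers according to a winning strategy
for the $k$-round game on that pair.

Consider an atomic formula applied to the chosen elements. If its arguments
lie in one block, the strategy for that block gives it the same truth value
on both sides. If they meet two blocks, it is false on both sides. Thus the
duplicator wins.
\end{proof}

\section{The Almost Sure Truth Value}\label{se:value}

From here on $X$ is as in Theorem~\ref{th:main}, and $\Delta$ bounds its
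degrees.

\begin{lemma}\label{le:closed}
Let $Z$ be a disjoint union of finitely many finite substructures of $X$,
and let $x\in X$. The proportion of substructures of $B_n(x)$ which have a
closed substructure isomorphic to $Z$ tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For any finite substructures $F$ and $W$ of $X$ there is a copy of $F$
disjoint from $W$, because a duplicate of $F\cup W$ contains one. Placing
the summands of $Z$ one at a time, we therefore obtain a copy $Z_1$ of $Z$
in $X$. For the same reason we can go on to choose copies $Z_2,Z_3,\ldots$
with $Z_i$ disjoint from $B_1(Z_1\cup\cdots\cup Z_{i-1})$. No two of the
sets $N_i=B_1(Z_i)$ intersect, and each has at most $c=(\Delta+1)\abs{Z}$
elements.

Fix $m$. Since $X$ is connected, $B_n(x)$ contains $N_1,\ldots,N_m$ for all
large $n$. Choose a uniformly random subset $Y$ of $B_n(x)$ by tossing a fair
coin for each element. The $m$ events $Y\cap N_i=Z_i$ are independent, and
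each has probability at least $2^{-c}$. When the $i$th event occurs, $Z_i$
is closed in $Y$. So for all large $n$ the probability that $Y$ has no closed
copy of $Z$ is at most $(1-2^{-c})^m$. As $m$ is arbitrary, the lemma
follows.
\end{proof}

Theorem~\ref{th:main} is now immediate. Let $\phi$ be a sentence of
quantifier depth at most $k$, and let $Z$ be the structure of
Section~\ref{se:absorb} for the class $\C$ of finite substructures of $X$.
If a finite substructure $Y$ of $X$ has a closed copy of $Z$, then either
$Y\cong Z$, or $Y\cong Z\sqcup A$ where $A\in\C$ is the rest of $Y$. By
Lemmas~\ref{le:absorb} and~\ref{le:game}, $\phi$ has the same truth value in
$Y$ as in $Z$. By Lemma~\ref{le:closed}, for every $x$ the proportion of such
$Y$ among the substructures of $B_n(x)$ tends to $1$. Hence $\phi$ is almost
surely true if it holds in $Z$, and almost surely false otherwise.\qed

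We also recover the model of the almost sure theory which is called $X^*$
in~\cite{GGM}.

\begin{corollary}
Let $X^*$ be the disjoint union of countably infinitely many copies of every
finite substructure of $X$. The almost surely true sentences are exactly
those which hold in $X^*$.
\end{corollary}

\begin{proof}
With $\phi$, $k$ and $Z$ as above, $X^*\cong Z\sqcup X^*$. So
$X^*\equiv_k Z$ by Lemma~\ref{le:absorb}.
\end{proof}

\section{Monadic Sentences}\label{se:monadic}

Because locality played no part, the argument applies to monadic
second-order logic, in which one may also quantify over subsets. For finite
structures write $A\approx_k A'$ if $A$ and $A'$ satisfy the same monadic
second-order sentences of quantifier depth at most $k$. We quote three
standard facts. The first is in \cite[Section~3.1]{EF}, and the others are
in \cite[Theorems~2.2 and~2.3]{C}.

\begin{enumerate}
\item\label{it:finite} The relation $\approx_k$ has finitely many classes.
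\item\label{it:sum} If $A\approx_k A'$, then
$D\sqcup A\approx_k D\sqcup A'$ for every finite $D$.
\item\label{it:copies} For every finite $F$ there is a $t\ge1$ such that the
disjoint union of $t$ copies of $F$ and that of $t+1$ copies are
$\approx_k$-equivalent.
\end{enumerate}

\begin{theorem}\label{th:monadic}
Under the hypotheses of Theorem~\ref{th:main}, every monadic second-order
sentence is almost surely true or almost surely false for finite
substructures of $X$.
\end{theorem}

\begin{proof}
Let the sentence have depth at most $k$. By~(\ref{it:finite}) choose
representatives $F_1,\ldots,F_r$ for the finite substructures of $X$ modulo
$\approx_k$. Let $Z$ be the disjoint union of $t_i$ copies of each $F_i$,
where $t_i$ is given by~(\ref{it:copies}). A finite substructure $A$ of $X$
is equivalent to some $F_i$, so~(\ref{it:sum}) and~(\ref{it:copies}) give
$Z\sqcup A\approx_k Z\sqcup F_i\approx_k Z$. Now apply Lemma~\ref{le:closed}
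as before.
\end{proof}

It matters here that the substructures are finite. As is pointed out at the
end of~\cite{GGM}, for a random substructure of a whole infinite tree a
monadic second-order property can have probability strictly between $0$
and~$1$.

\end{document}
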